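\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}_0}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

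\begin{document}

\title[Operators with $\log k\in VMO$]{A Characterization of the Elliptic Operators with Optimal Poisson Kernel Regularity in Vanishing Chord-Arc Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a vanishing chord-arc domain and let $L=-\dv A\nabla$ be an elliptic operator whose coefficients are continuous, or merely have small mean oscillation at the boundary. We give a necessary and sufficient condition on $A$ for the Poisson kernel to satisfy $\log k\in VMO$. If the power $2N+2$ of the oscillation of $A$ satisfies a vanishing Carleson condition, the criterion involves only $N$ explicit multilinear singular integrals of $A$, and this exponent is sharp. The case $N=0$ contains the theorem of Bortz, Toro and Zhao for H\"older coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks for which operators $L=-\dv A\nabla$ the Poisson kernel $k$ of an asymptotically flat domain satisfies $\log k\in VMO$. In vanishing chord arc domains the property was proved by Kenig and Toro \cite{KT1} for the Laplacian, and by Bortz, Toro and Zhao \cite[Theorem 1.1]{BTZ1} for H\"older continuous coefficients. The latter authors pointed out that no characterization of the operators with this property was available. We give one for all coefficients with small mean oscillation at the boundary, and so in particular for all continuous coefficients, whatever their modulus of continuity.

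We work in $\ree$, $n\ge2$. Let $\Omega$ be a bounded chord arc domain with boundary $\Gamma$, surface measure $\sigma$, inner unit normal $\nu$ and exterior $\Omega_-=\ree\setminus\overline\Omega$. The matrix $A$ is defined on $\Omega$, is real but not necessarily symmetric, and is $\Lambda$-elliptic: $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Let $\omega$ be the elliptic measure of $L$ with a fixed pole $X_0\in\Omega$. For $x\in\Gamma$ put
\[
\alpha_q(x,r)=\Big(\fint_{\Omega\cap B(x,r)}\Big|A-\fint_{\Omega\cap B(x,r)}A\Big|^q\Big)^{1/q}.
\]
We call the pair $(\Omega,A)$ \textbf{$\delta$-flat} if there is $r_0>0$ such that, for all $x\in\Gamma$ and $r<r_0$, we have $\alpha_2(x,r)\le\delta$ and there is a unit vector $e$ with
\begin{equation}\label{flat.eq}
\begin{split}
&\{X\in B(x,r):(X-x)\cdot e>\delta r\}\subset\Omega,\\
&\{X\in B(x,r):(X-x)\cdot e<-\delta r\}\subset\Omega_-.
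\end{split}
\end{equation}

Our criterion measures how visible the coefficients are from outside the domain. Let $Z\in\Omega_-$ be close to $\Gamma$ and let $d_Z=\dist(Z,\Gamma)$. Let $A_Z$ be the average of $A$ over $\Omega\cap B(Z,2d_Z)$, and let $\nu_Z$ be the average of $\nu$ with respect to $(2d_Z-|y-Z|)_+\,d\sigma(y)$. Let $\chi_Z(X)$ be $1$ for $|X-Z|\le d_Z^{1/2}$, $0$ for $|X-Z|\ge d_Z^{1/4}$, and affine in $\log|X-Z|$ in between. Set
\[
M_Z=A_Z^T,\qquad V_Z=\chi_Z\one_\Omega\,(A-A_Z)^T .
\]
Consider the following problem in the whole space, which has no boundary condition:
\begin{equation}\label{uZ.eq}
\dv\big((M_Z+V_Z)\nabla u_Z\big)=0\ \text{ in }\ree,\qquad \nabla u_Z(Z)=\nu_Z,
\end{equation}
where $\nabla u_Z$ is required to differ from some constant vector by an $L^2$ field. Define
\[
S(Z)=d_Z\,\nabla^2u_Z(Z).
\]
For a function $F$ defined in $\Omega_-$ near $\Gamma$, we write $F\in VC$ if it satisfies the vanishing Carleson condition
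\[
\lim_{r\to0}\ \sup_{x\in\Gamma}\ r^{-n}\int_{B(x,r)\cap\Omega_-}|F(Z)|^2\,\frac{dZ}{d_Z}=0 .
\]
We can now state the main theorem.

\begin{theorem}\label{main.thm}
There is $\delta>0$, depending only on $n$, $\Lambda$ and the chord arc constants, with the following property. If $(\Omega,A)$ is $\delta$-flat, then \eqref{uZ.eq} has a solution, unique up to a constant, for all $Z\in\Omega_-$ near $\Gamma$, and any two of the following statements imply the third:
\begin{enumerate}
\item[(i)] $\Omega$ is a vanishing chord arc domain;
\item[(ii)] $S\in VC$;
\item[(iii)] $\omega\ll\sigma$ and $\log k\in VMO$, where $k=d\omega/d\sigma$.
\end{enumerate}
In particular, {\rm(iii)} is equivalent to {\rm(ii)} whenever $\Omega$ is a bounded vanishing chord arc domain and $A$ is continuous on $\overline\Omega$, or merely $\sup_x\alpha_2(x,r)\to0$ as $r\to0$.
\end{theorem}

The function $S$ can be computed from $A$. For a constant elliptic matrix $M$, let $E_M$ be the fundamental solution: $\dv M\nabla E_M=\delta_0$. With $M=M_Z$, let $Tf=\nabla\dv(E_M*f)$. For a vector field $f$ that vanishes near $Z$ put
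\[
T_Zf=Tf-Tf(Z),\qquad J_Zf=d_Z\nabla Tf(Z),
\]
and define
\[
S_m(Z)=(-1)^mJ_ZV_Z(T_ZV_Z)^{m-1}\nu_Z,\qquad m\ge1 .
\]
This is an $m$-linear singular integral of $A-A_Z$. For $q\ge2$, we say that $A$ satisfies $(C_q)$ if
\[
\lim_{r\to0}\ \sup_{x\in\Gamma}\ r^{-n}\int_0^r\int_{\Gamma\cap B(x,r)}\alpha_q(y,t)^q\,d\sigma(y)\frac{dt}t=0 .
\]
The condition becomes weaker as $q$ grows, and it implies $\sup_x\alpha_2(x,r)\to0$. It holds if $A$ has a modulus of continuity $\vartheta$ with $\int_0\vartheta(t)^q\,dt/t<\infty$.

\begin{theorem}\label{expansion.thm}
Let $(\Omega,A)$ be as in Theorem \ref{main.thm}. If $A$ satisfies $(C_{2N+2})$ for an integer $N\ge0$, then {\rm(ii)} is equivalent to
\[
S_1+\dots+S_N\in VC.
\]
If $A$ is continuous on $\overline\Omega$, then $S=\sum_{m\ge1}S_m$ near $\Gamma$.
\end{theorem}

For $N=0$ the sum is empty. Thus $(C_2)$ implies $\log k\in VMO$ in every bounded vanishing chord arc domain, which contains \cite[Theorem 1.1]{BTZ1}. For the modulus $(\log\frac1t)^{-\gamma}$, this covers $\gamma>1/2$. Theorem \ref{expansion.thm} gives a necessary and sufficient condition with finitely many terms for every $\gamma>0$, and with a single term for $\gamma>1/4$. The latter is especially simple for scalar coefficients.

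\begin{corollary}\label{scalar.cor}
Let $\Omega$ be a bounded vanishing chord arc domain, and let $A=\exp(f)I$, with $f$ bounded, satisfy $(C_4)$. Let $\NN f$ be the Newtonian potential of $f\one_\Omega$. Then {\rm(iii)} holds if and only if $d_Z\nabla^3\NN f(Z)\in VC$.
\end{corollary}

So, within $(C_4)$, the functions $f$ for which $\log k\in VMO$ form a vector space, although $k$ depends nonlinearly on $f$. None of these exponents can be raised.

\begin{theorem}\label{sharp.thm}
Let $N\ge1$ and $q=2N+2$. There are a smooth bounded domain and a symmetric matrix $A$ with modulus of continuity $C(\log\frac1t)^{-1/q}$, hence satisfying $(C_{q'})$ for every $q'>q$, such that {\rm(iii)} holds but $S_1+\dots+S_N\notin VC$. For $q=4$ there is also a scalar $A=\exp(f)I$ with this modulus such that $\NN f=0$ in $\Omega_-$ but {\rm(iii)} fails.
\end{theorem}

The proof of Theorem \ref{main.thm} goes as follows. Conditions (i) and (iii) are equivalent to vanishing Carleson conditions on the differences of the dyadic averages of $\nu$ and of $\omega$ (Section \ref{prelim.sec}). In Section \ref{entire.sec} we solve \eqref{uZ.eq} with uniform bounds and prove Theorem \ref{expansion.thm}. In Section \ref{potential.sec} we show that $S$ agrees with the normalized Hessian of the \emph{constant coefficient} potential of $\omega$ in $\Omega_-$, up to a small multiple of those dyadic differences and a power of $d_Z$. We then recover the differences from this potential by compactness. In Section \ref{proof.sec} we absorb the errors; for the implication that ends in (i) we also use the Bellman function $|v|^{-p}$. We neither approximate by Lipschitz domains nor need an a priori $A_\infty$ estimate. Corollary \ref{scalar.cor} and Theorem \ref{sharp.thm} are proved in Section \ref{sharp.sec}.

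We turn to earlier work. For the Laplacian, Jerison and Kenig \cite{JK2} proved (iii) in $C^1$ domains, and Kenig and Toro \cite{KT1,KT2,KT3} proved that (i) and (iii) are equivalent in sufficiently flat chord arc domains. For continuous coefficients $\omega$ can be singular \cite{CFK}, and the square Dini condition is the threshold among conditions on the modulus of continuity alone \cite{FJK}. Property (iii) is stable under vanishing Carleson perturbations \cite{Esc,MPT}, and Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ} recently showed that this perturbation condition is not necessary.

The results closest to ours concern the weak Dahlberg--Kenig--Pipher condition. Bortz, Toro and Zhao \cite{BTZ2} proved $\log k\in VMO$ in the half space under the vanishing form of this condition, which is equivalent there to $(C_2)$ by \cite[Remark 4.22]{DLM1}. Bortz, Egert and Saari \cite{BES} made their result quantitative, and David, Li and Mayboroda \cite{DLM2} proved a small constant version for chord arc surfaces with small constant. These are sufficient conditions on the square of the oscillation, and correspond to $N=0$ above.

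The idea of looking from the outside is borrowed from the plane. There one extends a Beltrami coefficient by zero and tests the (pre-)Schwarzian derivative of the resulting conformal map; see Pommerenke \cite{Po}, Astala and Zinsmeister \cite{AZ}, and Shen and Wei \cite{SW}. Our $S$ replaces the pre-Schwarzian. Lemma \ref{vmo.lem}(b) is a version of results in \cite{FKP,Bu,Kor}. The scaling argument in Proposition \ref{invert.prop} follows \cite{AL,Si}, and the blow-ups of Lemma \ref{blowup.lem} follow \cite{KT1,KT3,AM}. Layer potentials were used for a related two-phase problem in \cite{BH}.

Two restrictions remain. The constant $\delta$ depends on the chord arc constants, and we do not treat coefficients with large mean oscillation at the boundary, for which we do not know that \eqref{uZ.eq} is solvable.

\section{Preliminaries}\label{prelim.sec}

\subsection{Notation}
\begin{itemize}
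\item The \emph{allowable constants} are $n$, $\Lambda$ and the chord arc constants. The constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on them and on parameters shown as subscripts.
\item The constants $c_*$, $C_*$ may depend on $\Omega$, $A$ and $X_0$. So may the thresholds in the phrases ``for small $Q$'' and ``for $Z$ near $\Gamma$''.
\item We write $\Delta(x,r)=\Gamma\cap B(x,r)$, and $X=(x,t)\in\rn\times\mathbb R$. Lebesgue measure on $\rn\times\{0\}$ is denoted by $dx$.
\item $VMO$ consists of the functions in $L^1(\sigma)$ whose mean oscillation on $\Delta(x,r)$ tends to $0$ with $r$, uniformly in $x\in\Gamma$.
\end{itemize}

\subsection{Chord arc domains and elliptic measure}\label{pde.sec}
A \emph{chord arc domain} satisfies the two-sided corkscrew and Harnack chain conditions of \cite{JK1}, and has $\sigma(\Delta(x,r))\approx r^n$ for $x\in\Gamma$ and $r<\diam\Gamma$. By the Gauss--Green theorem, $\nabla\one_\Omega=\nu\sigma$. The domain is \emph{vanishing chord arc} if, for every $\delta>0$, \eqref{flat.eq} holds at all small scales, and $\sigma(\Delta(x,r))/r^n$ tends uniformly to the volume of the unit ball of $\rn$. For a bounded chord arc domain that satisfies \eqref{flat.eq} with small $\delta$, this is equivalent to $\nu\in VMO$; see \cite[Theorem 2.1]{KT1} and \cite[Theorem 4.2]{KT2}.

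Let $G=G(X_0,\cdot)$ be the Green function, extended by zero. We use the following standard facts \cite{CFMS,JK1,HMT}; see also \cite[Section 2.2]{BTZ1}. First,
\begin{equation}\label{riesz.eq}
\dv(A^T\nabla G)=\omega-\delta_{X_0}\quad\text{in }\ree .
\end{equation}
For $x\in\Gamma$ and $r\le c\dist(X_0,\Gamma)$ we have $\omega(\Delta(x,2r))\lesssim\omega(\Delta(x,r))$ and
\begin{equation}\label{cfms.eq}
\Big(\fint_{B(x,r)}|\nabla G|^2\Big)^{1/2}\lesssim\frac1r\sup_{B(x,r)}G\approx\frac{\omega(\Delta(x,r))}{r^n},
\end{equation}
and $G$ satisfies a scale invariant H\"older estimate in $B(x,r)$. Finally, the quotient of two positive solutions that vanish on a surface ball is positive and locally H\"older continuous up to that surface ball.

\subsection{Dyadic cubes and Carleson sequences}
By \cite[Appendix I]{Da} there are nested Borel partitions $\DD_l$, $l\ge l_0$, of $\Gamma$, with $\DD_{l_0}=\{\Gamma\}$ and $2^{-l_0}\approx\diam\Gamma$, that have the following properties. If $Q\in\DD_l$ and $\ell(Q):=2^{-l}$, then $\Delta(x_Q,c\ell(Q))\subset Q\subset\Delta(x_Q,C\ell(Q))$ for some $x_Q\in Q$. Moreover, for an allowable $\eta\in(0,1]$ and all $\tau\in(0,1)$,
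\begin{equation}\label{thin.eq}
\sigma\big(\{y\in\Gamma:\ \dist(y,Q)\le\tau\ell(Q),\ \dist(y,\Gamma\setminus Q)\le\tau\ell(Q)\}\big)\lesssim\tau^\eta\sigma(Q).
\end{equation}
We fix $s=\eta/10$ and let $\DD$ be the family of all cubes. Cubes of different generations count as different, and $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. Limits of sequences $u=(u_Q)_{Q\in\DD}$ are taken as $\ell(Q)\to0$.

A cube $P$ is a \emph{neighbor} of $Q$ if $\ell(P)\in\{\ell(Q),\ell(Q)/2\}$ and $\dist(P,Q)\le2\ell(Q)$. Let $(Du)_Q$ be the maximum of $|u_P-u_Q|$ over the neighbors of $Q$, and $(D_0u)_Q$ the maximum over its children. Put
\[
\rho(P,Q)=\ell(P)+\ell(Q)+\dist(P,Q),\qquad h(P,Q)=\frac{\rho(P,Q)^2}{\ell(P)\ell(Q)}\ge4 .
\]
Passing through their ancestors, we can join $P$ to $Q$ by a chain of at most $C\log h(P,Q)$ cubes of side at most $C\rho(P,Q)$, in which one of any two consecutive cubes is a neighbor of the other. Define
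\[
(Ku)_Q=\sum_{P\in\DD}h(P,Q)^{-s}\,\frac{\sigma(P)}{\rho(P,Q)^n}\,u_P .
\]

Let $\CC$ be the class of sequences $u\ge0$ with $\sum_{Q\subset R}u_Q\sigma(Q)=o(\sigma(R))$ as $\ell(R)\to0$. It contains $(\ell(Q)^\gamma)$ for all $\gamma>0$. The sets
\[
U_Q=\{Z\in\Omega_-:\ \ell(Q)/2<d_Z\le\ell(Q),\ \dist(Z,Q)\le\ell(Q)\}
\]
cover $\Omega_-$ near $\Gamma$ with bounded overlap. Let $F$ be bounded near $\Gamma$, extend it by zero, and put $F_Q^2=\ell(Q)^{-n-1}\int_{U_Q}|F|^2$. Then $F\in VC$ if and only if $(F_Q^2)\in\CC$.

The next three lemmas are proved in Appendix \ref{dyadic.app}.

\begin{lemma}\label{K.lem}
Let $u\ge0$ be a bounded sequence.
\begin{enumerate}
\item[(a)] $\limsup Ku\lesssim\limsup u$.
\item[(b)] $K$ maps $\CC$ into $\CC$. There is an allowable $\eps_0>0$ such that $u\in\CC$ whenever $u_Q\le\eps_0(Ku)_Q+f_Q$ for small $Q$, with $f\in\CC$.
\item[(c)] Let $R\in\DD$, and suppose that $0<w_Q\le W$ and $w_Q\le h(P,Q)^{s/2}w_P$ for $P,Q\subset R$. Put $\langle u\rangle_R=\sigma(R)^{-1}\sum_{Q\subset R}w_Qu_Q\sigma(Q)$. Then, for every scalar or vector sequence $v$,
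\begin{align}
\langle Ku\rangle_R&\lesssim\langle u\rangle_R+W\sup u,\label{Kloc.eq}\\
\langle(Dv)^2\rangle_R&\lesssim\langle(D_0v)^2\rangle_R+W\sup_{Q\subset R}(Dv)_Q^2 .\label{Dloc.eq}
\end{align}
\end{enumerate}
\end{lemma}

For a finite scalar or vector measure $\lambda$ on $\Gamma$, let $\lambda_Q=\lambda(Q)/\sigma(Q)$ and $\Ex_l\lambda=\sum_{Q\in\DD_l}\lambda_Q\one_Q$. A function $f$ on $\Gamma$ is identified with $f\sigma$. We write $\theta_Q=\omega(Q)/\sigma(Q)$. The sequences that matter to us are
\[
a=D\big((\log\theta_Q)_Q\big),\qquad b=D\big((\nu_Q)_Q\big),\qquad b^\perp=D\big((|\nu_Q|)_Q\big)\le b .
\]
All three are bounded; for $a$ this is the doubling property.

\begin{lemma}\label{vmo.lem}
{\rm(a)} $\nu\in VMO$ if and only if $b^2\in\CC$. In any case, $\sum_Qb_Q^2\sigma(Q)<\infty$.

{\rm(b)} Statement {\rm(iii)} holds if and only if $a^2\in\CC$.
\end{lemma}

We measure the size of $\lambda$ near $Q$ by
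\[
[\lambda]_Q=\sup\Big\{\Big(\frac{2^{-l}\ell(Q)}{\rho^2}\Big)^{s}\rho^{-n/2}\|\Ex_l\lambda\|_{L^2(\Delta(x_Q,\rho))}:\ l\ge l_0,\ \rho\ge\max(\ell(Q),2^{-l})\Big\}.
\]
Note that $[f\sigma]_Q\lesssim\|f\|_\infty$.

\begin{lemma}\label{norm.lem}
\leavevmode
\begin{enumerate}
\item[(a)] If $(D\lambda)_P\le h(P,Q)^{s/4}u_P$ for all $P$, then $[\lambda-\lambda_Q\sigma]_Q^2\lesssim(Ku^2)_Q$.
\item[(b)] If $\rho\ge\ell(Q)$ and $\varphi$ is Lipschitz and supported in $B(x_Q,\rho)$, then
\begin{equation}\label{Hminus.eq}
\Big|\int\varphi\,d\lambda\Big|\lesssim[\lambda]_Q\Big(\frac\rho{\ell(Q)}\Big)^{1/5}\rho^{\frac{n+1}2}\|\nabla\varphi\|_{L^2(\ree)} .
\end{equation}
\item[(c)] Let $\Gamma_j$ be boundaries with common constants and $\diam\Gamma_j\to\infty$. Let $Q_j\subset\Gamma_j$ be cubes with $x_{Q_j}=0$ and $\ell(Q_j)=1$, and let $[\lambda_j]_{Q_j}$ be bounded. Then $\lambda_j\to0$ as distributions if and only if $(\lambda_j)_{P_j}\to0$ whenever $h(P_j,Q_j)$ is bounded.
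\end{enumerate}
\end{lemma}

\section{Entire solutions for perturbed constant coefficient operators}\label{entire.sec}

In this section we solve \eqref{uZ.eq} and prove Theorem \ref{expansion.thm}. Fix $Z\in\Omega_-$ near $\Gamma$, write $M=M_Z$ and $V=V_Z$, and set
\[
\|f\|_{p,\gamma}=\sup_{\rho\ge d_Z}\Big(\frac{d_Z}\rho\Big)^\gamma\Big(\fint_{B(Z,\rho)}|f|^p\Big)^{1/p},\qquad\|f\|=\|f\|_{2,1/4}.
\]
Let $\mathcal Y$ be the Banach space of vector fields with $\|f\|<\infty$.

\begin{lemma}\label{CZ.lem}
Let $0<\gamma<1$ and $1<p<\infty$. If $f$ has compact support and vanishes on $B(Z,d_Z)$, then
\[
\|T_Zf\|_{p,\gamma}\lesssim_{p,\gamma}\|f\|_{p,\gamma},\qquad|J_Zf|\lesssim_\gamma\|f\|_{1,\gamma}.
\]
Moreover, for $x\in\Gamma\cap B(Z,4d_Z)$,
\begin{equation}\label{V.eq}
\|V\|_{p,\gamma}\lesssim_{p,\gamma}\sup\big\{(d_Z/r)^\gamma\alpha_p(x,r):\ d_Z\le r\le10d_Z^{1/4}\big\}.
\end{equation}
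\end{lemma}

\begin{proof}
The operator $T$ is bounded on $L^p$. Away from the origin its kernel is smooth and homogeneous of degree $-n-1$. Let $\|f\|_{p,\gamma}=1$ and $\rho\ge d_Z$, and put $f_1=f\one_{B(Z,2\rho)}$ and $f_2=f-f_1$. The $L^p$ mean of $Tf_1$ over $B(Z,\rho)$ is $\lesssim(\rho/d_Z)^\gamma$. Summing over dyadic annuli gives
\[
|Tf_1(Z)|\lesssim\sum_{1\le 2^i\le4\rho/d_Z}2^{i\gamma},\qquad\sup_{B(Z,\rho)}|Tf_2-Tf_2(Z)|\lesssim\sum_{i\ge1}2^{-i}(2^i\rho/d_Z)^\gamma .
\]
Both sums are $\lesssim_\gamma(\rho/d_Z)^\gamma$. In the same way $|J_Zf|\lesssim\sum_{i\ge1}2^{-i+i\gamma}\|f\|_{1,\gamma}$.

For \eqref{V.eq} it suffices to consider $\rho\le d_Z^{1/4}$, because of the support of $V$. By telescoping the averages of $A$, the $L^p$ mean of $V$ over $B(Z,\rho)$ is at most $C\sum\alpha_p(x,r_i)$. The sum is over the radii $r_i=6\cdot2^id_Z\le10\rho$, $i\ge0$, and is controlled by a geometric series.
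\end{proof}

Let $V_1,\dots,V_m$ be bounded, compactly supported matrix functions that vanish on $B(Z,d_Z)$. The lemma and H\"older's inequality give
\begin{equation}\label{multi.eq}
|J_ZV_1T_ZV_2\cdots T_ZV_mF|\lesssim_m\|F\|\prod_{i=1}^m\|V_i\|_{2m,\frac1{4m}} .
\end{equation}
Indeed, we start from $(1/p,\gamma)=(1/2,1/4)$. Each factor $V_i$ adds $(\frac1{2m},\frac1{4m})$ to this pair, and $(1,1/2)$ is reached only when $J_Z$ is applied.

\begin{proposition}\label{invert.prop}
If $(\Omega,A)$ is $\delta$-flat for a small allowable $\delta$, then for $Z$ near $\Gamma$ the operator $I+T_ZV$ is invertible on $\mathcal Y$, and its inverse has norm $\lesssim1$.
\end{proposition}

\begin{proof}
By the method of continuity it suffices to prove $\|F\|\lesssim\|H\|$, where $F\in\mathcal Y$, $\tau\in[0,1]$ and $H=F+\tau T_ZVF$. The field $F-H$ is a gradient $\nabla v$, and
\[
\dv\big((M+\tau V)\nabla v\big)=-\tau\dv(VH),\qquad\nabla v(Z)=0 .
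\]
The matrix $M+\tau V$ is $\Lambda$-elliptic, being a convex combination of such matrices. We must show that $\|\nabla v\|\lesssim\|H\|$.

Suppose not. Then there are $\frac1j$-flat pairs, with radii $r_{0,j}$ and common allowable constants, and corresponding $Z_j,\tau_j,v_j,H_j$ such that $\|\nabla v_j\|=1$ and $\|H_j\|\to0$. We may take $d_j=d_{Z_j}$ so small that $jd_j^{1/8}<\min(1,r_{0,j})$. Choose a radius $\rho_j\ge d_j$ at which the quantity defining $\|\nabla v_j\|$ exceeds $1/2$. Map $B(Z_j,\rho_j)$ to $B(0,1)$ by a similarity, and multiply $\nabla v_j$ and $H_j$ by $(d_j/\rho_j)^{1/4}$. Then $H_j\to0$ in $L^2_{loc}$, and
\begin{equation}\label{growth.eq}
\fint_{B(0,1)}|\nabla v_j|^2\ge\frac14,\qquad\fint_{B(0,\rho)}|\nabla v_j|^2\le\rho^{1/2}\quad\text{for }\rho\ge d_j/\rho_j .
\end{equation}

Along a subsequence, the coefficients converge in $L^2_{loc}$ to a matrix that is constant on each side of a hyperplane. If $\rho_j\ge d_j^{1/8}$, this is because the support of the rescaled $V_j$ shrinks to a point. Otherwise the rescaled boundary meets $\overline{B(0,1)}$, and flatness holds for radii up to $j$. Using it at radius $\sqrt j$, we see that the domains converge to a half space. The matrices $A_j$ converge to a constant on that half space, since $\alpha_2\le1/j$. The cutoffs converge to a constant, since $|X||\nabla\chi_j(X)|\le4/|\log d_j|$.

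After subtracting constants, $v_j$ converges along a subsequence, weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$, to a solution $v$ of the limit equation. By Caccioppoli's inequality and \eqref{growth.eq}, $v$ is not constant.

Choose coordinates in which the limit matrix depends only on $t$. By difference quotients, all $x$-derivatives of $v$ are solutions. Caccioppoli's inequality and local boundedness give $\sup_{B(0,\rho)}|\nabla_x^2v|\lesssim\rho^{-3/4}$ for large $\rho$, so $\nabla_x^2v=0$. Each $\partial_{x_i}v$ is then a solution that depends only on $t$. It is therefore either constant or of linear growth, and \eqref{growth.eq} excludes the latter. The equation now says that the $t$-component of the flux is constant. Hence $\nabla v$ is constant on each side of the hyperplane, and if it vanishes on one side then it vanishes on both.

If $d_j/\rho_j\to0$, we let $\rho\to0$ in the limit of \eqref{growth.eq} and find that $\nabla v$ vanishes on one side. Otherwise, along a subsequence, the $v_j$ solve constant coefficient equations in a fixed ball about $0$, with $\nabla v_j(0)=0$. Then $v$ is smooth near $0$ and $\nabla v(0)=0$. In both cases $v$ is constant, a contradiction.
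\end{proof}

The field $F=(I+T_ZV)^{-1}\nu_Z$ equals $\nu_Z+T(VF)(Z)-T(VF)$, so it is the gradient of a solution of \eqref{uZ.eq}. Conversely, let $u$ be a solution with $\nabla u-p\in L^2$. Then $\nabla u-p+TV\nabla u$ is the gradient of an entire solution for $M$ and lies in $L^2$, so it vanishes. Subtracting the value at $Z$ gives $(I+T_ZV)\nabla u=\nu_Z$. This proves the existence and uniqueness asserted in Theorem \ref{main.thm}, and shows that
\begin{equation}\label{S.eq}
\nabla u_Z=(I+T_ZV)^{-1}\nu_Z,\qquad\|\nabla u_Z\|\lesssim1,\qquad S(Z)=-J_ZV\nabla u_Z .
\end{equation}
In particular $S$ is bounded near $\Gamma$. It is continuous there, since $M_Z$, $\nu_Z$ and $V_Z\in L^\infty$ depend continuously on $Z$.

\begin{proof}[Proof of Theorem \ref{expansion.thm}]
Iterating $\nabla u_Z=\nu_Z-T_ZV\nabla u_Z$ gives
\[
S-\sum_{m=1}^NS_m=(-1)^{N+1}J_ZV(T_ZV)^N\nabla u_Z .
\]
If $A$ is continuous on $\overline\Omega$, then $\|V_Z\|_\infty\to0$ as $d_Z\to0$. So for $Z$ near $\Gamma$ the remainder tends to $0$ geometrically as $N\to\infty$.

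Now assume $(C_q)$ with $q=2N+2$. Let $\alpha_P$ be the supremum of $\alpha_q(x,r)$ over $x\in P$ and $\ell(P)/2<r\le\ell(P)$. For a suitable $C$ we have $\alpha_P\lesssim\alpha_q(y,t)$ whenever $y\in P$ and $C\ell(P)<t<2C\ell(P)$. Hence $(\alpha_P^q)\in\CC$. By \eqref{multi.eq}, \eqref{S.eq} and \eqref{V.eq}, for small $Q$ and $Z\in U_Q$,
\begin{equation}\label{remainder.eq}
\Big|S-\sum_{m=1}^NS_m\Big|^2\lesssim_N\|V\|_{q,\frac1{2q}}^q\lesssim_N\sup_{P\supset Q}\Big(\frac{\ell(Q)}{\ell(P)}\Big)^{1/2}\alpha_P^q\lesssim(K\alpha^q)_Q .
\end{equation}
By Lemma \ref{K.lem}(b), the remainder belongs to $VC$.
\end{proof}

\section{The exterior potential of elliptic measure in flat domains}\label{potential.sec}

Any two of the statements in Theorem \ref{main.thm} include (i) or (iii). \emph{Throughout this section, all pairs satisfy {\rm(i)} or {\rm(iii)}.}

\subsection{Blow-ups}
Fix $\rho>1$. Under (i), the mean of $|\nu-\nu_Q|$ over $\Delta(x_Q,\rho\ell(Q))$ tends to $0$ with $\ell(Q)$. Under (iii), the same is true of $|k/\theta_Q-1|$, by the John--Nirenberg inequality.

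\begin{definition}
A \textbf{blow-up sequence} consists of $\frac1j$-flat pairs $(\Omega_j,A_j)$ with common allowable constants, poles $X_{0,j}$, and cubes $Q_j$ such that $j\ell(Q_j)<\min(r_{0,j},\dist(X_{0,j},\Gamma_j))$ and one of the two means above, with $\rho=j$, is less than $j^{-n-1}$. We apply a similarity so that $x_{Q_j}=0$, $\ell(Q_j)=1$, and \eqref{flat.eq} holds in $B(0,\sqrt j)$ with $e=e_{n+1}$. We multiply $\omega_j$ and $G_j$ by constants so that $\theta_{Q_j}=1$ and \eqref{riesz.eq} still holds away from the pole.
\end{definition}

Suppose that an assertion about small cubes fails for every $\delta>0$. Then it fails along a blow-up sequence, in which each $Q_j$ can be taken as small as we wish in terms of the $j$th pair.

\begin{lemma}\label{blowup.lem}
Every blow-up sequence has a subsequence along which $A_j\one_{\Omega_j}\to A_\infty\one_{\{t>0\}}$ in $L^2_{loc}$, with $A_\infty$ constant, and
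\[
\nu_j\sigma_j\to e_{n+1}\,dx,\qquad\sigma_j\to c_1\,dx,\qquad\omega_j\to c_2\,dx
\]
weakly, with $c_1,c_2\approx1$. If $h(P_j,Q_j)$ is bounded and $Z_j\in U_{P_j}$, then $\nu_{P_j}$ and $\nu_{Z_j}$ tend to $e_{n+1}/c_1$.
\end{lemma}

\begin{proof}
Flatness gives $\one_{\Omega_j}\to\one_{\{t>0\}}$, hence the limit of $\nu_j\sigma_j$, and also the convergence of the coefficients. By Section \ref{pde.sec}, a subsequence of $G_j$ converges locally uniformly and weakly in $W^{1,2}_{loc}$ to a function $G_\infty\ge0$ with $\sup_{B(0,1)}G_\infty\approx1$. This function vanishes for $t\le0$ and solves a constant coefficient equation for $t>0$. So it is a multiple of $t_+$, and \eqref{riesz.eq} gives the limit of $\omega_j$.

In case (iii), $\sigma_j-\omega_j\to0$. In case (i), $\nu_j\sigma_j-\nu_{Q_j}\sigma_j\to0$ and $|\nu_{Q_j}|\to1$, so $\sigma_j\to dx$. The claim about $\nu_{Z_j}$ follows from weak convergence. The claim about $\nu_{P_j}$ follows from Lemma \ref{norm.lem}(c), applied to $(\nu_j-e_{n+1}/c_1)\sigma_j$.
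\end{proof}

\begin{corollary}\label{apriori.cor}
There is an allowable $c_0>0$ with the following property. For each $\eps>0$ there is $\delta>0$, depending on $\eps$ and allowable constants, such that for a $\delta$-flat pair, small $Q$, $Z\in U_Q$ and all $P\in\DD$,
\[
b_Q\le\eps,\qquad|\nu_Q|,\,|\nu_Z|\ge c_0,\qquad\frac{\theta_P}{\theta_Q}+\frac{\theta_Q}{\theta_P}\lesssim h(P,Q)^{s/4}.
\]
\end{corollary}

\begin{proof}
The first two assertions follow from Lemma \ref{blowup.lem} by contradiction. So does the inequality
\[
\tfrac12\tau^n\le\omega(\Delta(x,\tau r))/\omega(\Delta(x,r))\le2\tau^n,\qquad\tau=2^{-8/s},
\]
for all $x\in\Gamma$ and small $r$. We iterate it and compare both $\theta_P$ and $\theta_Q$ with the density of $\omega$ on $\Delta(x_Q,\rho(P,Q))$. This bounds the two quotients by $Ch(P,Q)^{s/8}$ if $\rho(P,Q)\le c_*$, and by $C_*h(P,Q)^{s/8}$ otherwise. In the second case $h(P,Q)\ge c_*/\ell(Q)$, so $C_*\le h(P,Q)^{s/8}$ for small $Q$.
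\end{proof}

From now on $\delta$ is so small that Proposition \ref{invert.prop} and Corollary \ref{apriori.cor} apply. Since $|\theta_{P'}-\theta_P|\le\max(\theta_P,\theta_{P'})\,a_P$ when $P'$ is a neighbor of $P$, Lemma \ref{norm.lem}(a) gives, for small $Q$,
\begin{equation}\label{errors.eq}
[\omega/\theta_Q-\sigma]_Q^2\lesssim(Ka^2)_Q,\qquad[(\nu-\nu_Q)\sigma]_Q^2\lesssim(Kb^2)_Q .
\end{equation}
Testing \eqref{Hminus.eq} with $(2d_Z-|\cdot-Z|)_+$, we also obtain
\begin{equation}\label{nuZ.eq}
|\nu_Z-\nu_Q|^2\lesssim_H(Kb^2)_Q\qquad\text{if }Z\in U_P\text{ and }h(P,Q)\le H .
\end{equation}
We put
\[
\EE_Q=\big(K(a^2+b^2)\big)_Q^{1/2}.
\]

\subsection{Comparison of $S$ with the potential}
Let $M$ be a constant $\Lambda$-elliptic matrix with symmetric part $\overline M$, and let $E=E_M$. Let $c_0\le|e|\le1$ and $v=\overline Me$. For a scalar measure $\mu$ and a vector measure $m$ define
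\[
\RR_{M,e}(\mu,m)=\nabla E*\mu+\frac1{v\cdot e}\Big[(v\cdot\nabla E)*m-\nabla E*(v\cdot m)-e\sum_i(\overline M\nabla E)_i*m_i\Big].
\]
For $m=\nu\sigma=\nabla\one_\Omega$, the first two terms in the bracket cancel and the bracket equals $-e\one_\Omega$. For $m=e\sigma$, the first and third terms cancel and it equals $-(v\cdot e)\nabla E*\sigma$. Hence every finite measure $\lambda$ on $\Gamma$ satisfies
\begin{equation}\label{identity.eq}
\nabla E*\lambda=\frac{e\,\one_\Omega}{v\cdot e}+\RR_{M,e}\big(\lambda-\sigma,(\nu-e)\sigma\big).
\end{equation}

\begin{lemma}\label{single.lem}
If $Z\in U_Q$ and $W=\nabla E*\lambda$, then $\|W-W(Z)\|+d_Z|\nabla W(Z)|\lesssim[\lambda]_Q$.
\end{lemma}

\begin{proof}
Assume $[\lambda]_Q=1$. Take a smooth dyadic partition of unity $(\varphi_i)_{i\ge0}$, with $\varphi_0$ supported in $B(Z,2d_Z)$ and $\varphi_i$ supported where $2^{i-1}d_Z\le|X-Z|\le2^{i+1}d_Z$. Hardy's inequality gives $\|\nabla(\varphi_i\psi)\|_2\lesssim\|\nabla\psi\|_2$ for all test functions $\psi$. So by \eqref{Hminus.eq}, the field $W_i=\nabla E*(\varphi_i\lambda)$ satisfies
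\[
\|W_i\|_{L^2}\lesssim2^{i/5}(2^id_Z)^{(n+1)/2}.
\]
Its components solve a constant coefficient equation in $B(Z,2^{i-1}d_Z)$. Therefore $|W_i|+2^id_Z|\nabla W_i|\lesssim2^{i/5}$ in $B(Z,2^{i-2}d_Z)$, which gives the bound for $\nabla W(Z)$. To estimate $W-W(Z)$ on $B(Z,\rho)$, use the bounds for $\|W_i\|_{L^2}$ and $|W_i(Z)|$ when $2^id_Z\le4\rho$, and the gradient bound otherwise. The sum is $\lesssim(\rho/d_Z)^{1/5}$.
\end{proof}

\begin{proposition}\label{compare.prop}
For small $Q$ and $Z\in U_Q$, let $\Pi(Z)=\theta_Q^{-1}d_Z(\nabla^2E_{M_Z}*\omega)(Z)$. Then
\[
|\Pi(Z)|\lesssim\EE_Q,\qquad\big|S(Z)+(M_Z\nu_Z\cdot\nu_Z)\,\Pi(Z)\big|\lesssim\delta\EE_Q+d_Z^{1/16}.
\]
\end{proposition}

\begin{proof}
Write $M=M_Z$, $V=V_Z$, $e=\nu_Z$ and $\kappa=(Me\cdot e)^{-1}\approx1$. By \eqref{identity.eq}, \eqref{errors.eq}, \eqref{nuZ.eq} and Lemma \ref{single.lem},
\[
\nabla E*\omega/\theta_Q=\kappa e\one_\Omega+\RR,\qquad\|\RR-\RR(Z)\|+d_Z|\nabla\RR(Z)|\lesssim\EE_Q .
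\]
Since $\Pi(Z)=d_Z\nabla\RR(Z)$, this proves the first estimate.

Let $g=\zeta G/\theta_Q$, where $\zeta$ is a fixed smooth function that vanishes near $X_0$ and equals $1$ near $\ree\setminus\Omega$. Corollary \ref{apriori.cor} with $P=\Gamma$ gives $\theta_Q\ge c_*d_Z^{1/40}$. We claim that $\|\nabla g\|_{2,1/8}\lesssim1$. For radii $\rho\le c_*$ this follows from \eqref{cfms.eq} and Corollary \ref{apriori.cor}. Larger radii contribute at most $C_*d_Z^{1/8-1/40}$.

Put $V'=(1-\chi_Z)\one_\Omega(A-A_Z)^T$, so that $A^T\nabla g=(M+V+V')\nabla g$. Since $V'$ vanishes on $B(Z,d_Z^{1/2})$, the claim gives $\|V'\nabla g\|\lesssim d_Z^{1/16}$.

By \eqref{riesz.eq}, $\dv(A^T\nabla(\zeta G))-\omega$ is a fixed element of $H^{-1}$ with compact support in $\Omega$. Hence
\[
T(A^T\nabla g)=\nabla E*\omega/\theta_Q+Y,
\]
where $\|Y\|_{L^2}\le C_*d_Z^{-1/40}$ and $Y$ solves a constant coefficient equation in $B(Z,c_*)$. It follows that $\|Y-Y(Z)\|+d_Z|\nabla Y(Z)|\le C_*d_Z^{1/4-1/40}\le d_Z^{1/16}$.

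Because $T(M\nabla g)=\nabla g$, we have shown that
\[
\nabla g+TV\nabla g=\kappa e\one_\Omega+\RR+Y-TV'\nabla g .
\]
Both $g$ and $\one_\Omega$ vanish near $Z$. Differentiating at $Z$ and using Lemma \ref{CZ.lem}, we get
\begin{equation}\label{JVg.eq}
J_ZV\nabla g=\Pi(Z)+O(d_Z^{1/16}).
\end{equation}
Next subtract the value at $Z$ instead. The field $F=\nabla g+\kappa e(1-\one_\Omega)$ satisfies $VF=V\nabla g$, so
\[
(I+T_ZV)F=\kappa e+H,\qquad\|H\|\lesssim\EE_Q+d_Z^{1/16}.
\]
By Proposition \ref{invert.prop}, $\|F-\kappa\nabla u_Z\|\lesssim\|H\|$. By \eqref{V.eq}, $\|V\|_{2,1/4}\lesssim\delta$. So \eqref{multi.eq} with $m=1$ and \eqref{S.eq} give $|J_ZV\nabla g+\kappa S(Z)|\lesssim\delta\|H\|$. Together with \eqref{JVg.eq}, this is the second estimate.
\end{proof}

\subsection{Recovering the boundary data}
Let
\[
z_Q^2=\ell(Q)^{-n-1}\int_{U_Q}|S|^2\,dZ+\ell(Q)^{1/8},
\]
where $S$ is replaced by $0$ outside a small neighborhood of $\Gamma$. Then (ii) is equivalent to $z^2\in\CC$.

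\begin{proposition}\label{recover.prop}
For each $\eps>0$ there is $C_\eps$ such that, for a $C_\eps^{-1}$-flat pair and small $Q$,
\begin{align}
a_Q^2&\le\eps\EE_Q^2+C_\eps\big(K(b^2+z^2)\big)_Q,\label{a.eq}\\
b_Q^2&\le\eps\EE_Q^2+C_\eps\big(K(a^2+(b^\perp)^2+z^2)\big)_Q.\label{b.eq}
\end{align}
\end{proposition}

\begin{proof}
Suppose that one of the inequalities fails along a blow-up sequence, with $j$ in place of $C_\eps$. The numbers $a$, $b$, $z$ and $\EE$ are computed before rescaling. We take $Q_j$ so small that the results of this section hold for all cubes up to $j$ times larger. Write $\EE_j=\EE_{Q_j}$. Since $a_Q+b_Q\lesssim\EE_Q$, we have $\EE_j>0$, and the expression $K(\cdots)_{Q_j}$ in the failing inequality is $o(\EE_j^2)$. Put
\[
\mu_j=\frac{\omega_j-\sigma_j}{\EE_j},\qquad m_j=\frac{(\nu_j-\nu_{Q_j})\sigma_j}{\EE_j}.
\]

\emph{Step 1: the limit.} By \eqref{errors.eq}, $[\mu_j]_{Q_j}$ and $[m_j]_{Q_j}$ are bounded. So along a subsequence $\mu_j\to\mu$ and $m_j\to m$ weakly in $H^{-1}_{loc}$. The limits are supported on $\{t=0\}$ and satisfy
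\begin{equation}\label{limitbound.eq}
|\langle\mu,\varphi\rangle|+|\langle m,\varphi\rangle|\lesssim\rho^{\frac15+\frac{n+1}2}\|\nabla\varphi\|_2,\qquad\varphi\in C_c^\infty(B(0,\rho)),\ \rho\ge1 .
\end{equation}
A test function that vanishes on $\{t=0\}$ is a $W^{1,2}$ limit of test functions that vanish near it. Thus $\mu$ and $m$ can be regarded as tempered distributions on $\rn$.

A compact set $\mathcal K\subset\{t<0\}$ is covered, for large $j$, by a bounded number of sets $U_P$ with $h(P,Q_j)$ bounded. For these cubes $\theta_P=O(1)$, $\EE_P=O(\EE_j)$ and $z_P=o(\EE_j)$. Proposition \ref{compare.prop}, with $\delta=1/j$, shows that
\[
\EE_j^{-1}(\nabla^2E_{M_Z}*\omega_j)(Z)\to0\quad\text{in }L^2(\mathcal K,dZ).
\]
By \eqref{identity.eq}, the left side is $\big(\nabla\RR_{M_Z,\nu_{Q_j}}(\mu_j,m_j)\big)(Z)$. By Lemma \ref{blowup.lem}, $M_Z\to M:=A_\infty^T$ and $\nu_{Q_j}\to e:=e_{n+1}/c_1$. The kernels of $\nabla\RR$ are smooth and homogeneous of degree $-n-1$. By \eqref{Hminus.eq}, their dyadic pieces at distance $2^i$ contribute $O(2^{-4i/5})$, uniformly in $j$. We may therefore pass to the limit: the convolution of $(\mu,m)$ with the kernel of $\nabla\RR_{M,e}$ vanishes in $\{t<0\}$.

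\emph{Step 2: the Fourier transform.} For $t<0$, the Fourier transform of $E_M(\cdot,t)$ is $C(\xi)\exp(i\zeta_{n+1}t)$. Here $C$ is smooth and nonzero for $\xi\ne0$, and $\zeta=(\xi,\zeta_{n+1})$ is determined by $\overline M\zeta\cdot\zeta=0$ and $\operatorname{Im}\zeta_{n+1}<0$. We test the conclusion of Step 1 against functions whose Fourier transform lies in $C_c^\infty(\rn\setminus\{0\})$; the interchange of integrals is justified by \eqref{limitbound.eq}. Let $v=\overline Me$, so that $v_{n+1}>0$, and let a prime denote the first $n$ components. Since $e'=0$, the first $n$ components of $\partial_t\RR$ give
\begin{equation}\label{symbol.eq}
\big((v\cdot e)\widehat\mu-v\cdot\widehat m\big)\,\xi+(v\cdot\zeta)\,\widehat m'=0\quad\text{on }\rn\setminus\{0\}.
\end{equation}

\emph{Step 3: suppose that \eqref{a.eq} fails.} Then $m=0$ by \eqref{errors.eq}. By \eqref{symbol.eq}, $\widehat\mu$ is supported at the origin, so $\mu$ is a polynomial. By \eqref{limitbound.eq} it is constant. Hence $\mu_j-c'\sigma_j\to0$ for some constant $c'$. By Lemma \ref{norm.lem}(c), $(\theta_{P_j}-1)/\EE_j\to c'$ for every choice of neighbors $P_j$ of $Q_j$, and the choice $P_j=Q_j$ shows that $c'=0$. Thus $a_{Q_j}=o(\EE_j)$, which contradicts $a_{Q_j}^2>\eps\EE_j^2$.

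\emph{Step 4: suppose that \eqref{b.eq} fails.} Then $\mu=0$ by \eqref{errors.eq}. We claim that the last component of $m$ vanishes too. If $h(P_j,Q_j)$ is bounded, then
\[
\frac{\nu_{Q_j}}{|\nu_{Q_j}|}\cdot(\nu_{P_j}-\nu_{Q_j})=|\nu_{P_j}|-|\nu_{Q_j}|+O\big(|\nu_{P_j}-\nu_{Q_j}|^2\big).
\]
Summing $b^\perp$ along a chain from $Q_j$ to $P_j$ gives $|\nu_{P_j}|-|\nu_{Q_j}|=o(\EE_j)$. Summing $b$ gives $|\nu_{P_j}-\nu_{Q_j}|=O(\EE_j)$, and this difference also tends to $0$ by Lemma \ref{blowup.lem}. So the right side is $o(\EE_j)$, and Lemma \ref{norm.lem}(c) proves the claim.

Now \eqref{symbol.eq} reads $(v\cdot\zeta)\widehat m'=(v'\cdot\widehat m')\xi$. Its scalar product with $v'$ is $v_{n+1}\zeta_{n+1}\,v'\cdot\widehat m'=0$. So $v'\cdot\widehat m'=0$, and therefore $(v\cdot\zeta)\widehat m'=0$. Since $\operatorname{Im}(v\cdot\zeta)\ne0$, the distribution $\widehat m$ is supported at the origin. As in Step 3, $m$ is constant and $b_{Q_j}=o(\EE_j)$. This contradicts $b_{Q_j}^2>\eps\EE_j^2$.
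\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sec}

The existence and uniqueness of $u_Z$ were proved in Section \ref{entire.sec}. By Section \ref{prelim.sec}, statements (i), (ii) and (iii) say that $b^2$, $z^2$ and $a^2$, respectively, belong to $\CC$.

\emph{{\rm(i)} and {\rm(iii)} imply {\rm(ii)}.} By Lemma \ref{K.lem}(b), $\EE^2\in\CC$. Proposition \ref{compare.prop} gives $|S|\lesssim\EE_Q+\ell(Q)^{1/16}$ on $U_Q$ for small $Q$, so $S\in VC$.

\emph{{\rm(i)} and {\rm(ii)} imply {\rm(iii)}.} Apply \eqref{a.eq} with $\eps=\eps_0$. For small $Q$ it gives $a_Q^2\le\eps_0(Ka^2)_Q+f_Q$ with $f\in\CC$. Since $a$ is bounded, Lemma \ref{K.lem}(b) yields $a^2\in\CC$.

\emph{{\rm(ii)} and {\rm(iii)} imply {\rm(i)}.} Fix $\eps$ so small that its products with the constants in Lemma \ref{K.lem}(a) and \eqref{Kloc.eq} are at most $1/2$. By \eqref{b.eq}, for small $Q$,
\begin{equation}\label{bmain.eq}
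b_Q^2\le\eps(Kb^2)_Q+C\big(K(b^\perp)^2\big)_Q+f_Q,\qquad f\in\CC .
\end{equation}
This remains true, with the same $C$, when we decrease $\delta$. Let $\beta=\limsup b_Q$. By Corollary \ref{apriori.cor}, we can make $\beta$ as small as we wish by decreasing $\delta$.

\begin{claim}\label{bellman.cl}
If $\delta$ is small enough, then
\[
\limsup_{\ell(R)\to0}\ \frac1{\sigma(R)}\sum_{Q\subset R}b_Q^2\,\sigma(Q)\lesssim\beta^2 .
\]
\end{claim}

We first finish the proof assuming the claim. Since $|\nu|=1$, the orthogonality of martingale differences gives
\[
0\le1-|\nu_R|\le1-|\nu_R|^2=\fint_R|\nu-\nu_R|^2\,d\sigma\le\frac1{\sigma(R)}\sum_{Q\subset R}b_Q^2\,\sigma(Q).
\]
Hence $\limsup b^\perp\lesssim\beta^2$. By \eqref{bmain.eq} and Lemma \ref{K.lem}(a), $\beta^2\le\frac12\beta^2+C\beta^4$. For small $\delta$ this forces $\beta=0$, and the claim then says that $b^2\in\CC$.

\begin{proof}[Proof of Claim \ref{bellman.cl}]
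Let $p\ge1$ be an allowable exponent, to be chosen below. Put $y_Q=|\nu_Q|$ and $w_Q=y_Q^{-p-2}$. For small $Q$ we have $c_0\le y_Q\le1$ and $1\le w_Q\le c_0^{-p-2}$. Between a small cube $Q$ and its neighbors, $\log w$ changes by at most $Cp\,b_Q$. So if $\delta$ is small in terms of $p$, a chain argument gives $w_Q\le h(P,Q)^{s/2}w_P$ for $P,Q\subset R$ and $R$ small. Thus Lemma \ref{K.lem}(c) applies, with implicit constants independent of $p$.

In \eqref{Kloc.eq} we may replace $\sup u$ by $\limsup u+o(1)$ as $\ell(R)\to0$, because $K$ maps finitely supported sequences into $\CC$. Also $\langle b^2\rangle_R<\infty$ by Lemma \ref{vmo.lem}(a). We apply \eqref{Kloc.eq} to \eqref{bmain.eq}, absorb the term with $\eps$, and use \eqref{Dloc.eq} for $b^\perp=Dy$. The result is
\begin{equation}\label{bell1.eq}
\langle b^2\rangle_R\le C\langle(D_0y)^2\rangle_R+C_p\beta^2+o(1),
\end{equation}
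with $C$ independent of $p$.

Let $Q$ be small, let $Q'$ range over its children, and put $\pi_{Q'}=\sigma(Q')/\sigma(Q)\approx1$. We have $\sum\pi_{Q'}\nu_{Q'}=\nu_Q$. So Taylor's formula for the Euclidean norm gives
\[
0\le\sum\pi_{Q'}(y_{Q'}-y_Q)\lesssim b_Q^2 .
\]
We may assume that $b_Q\le c_0/(10p)$. Then Taylor's formula for $y^{-p}$ gives
\[
y_{Q'}^{-p}-y_Q^{-p}\ge-p\,y_Q^{-p-1}(y_{Q'}-y_Q)+\tfrac14p^2w_Q(y_{Q'}-y_Q)^2 .
\]
Combining the two inequalities,
\[
\sum\pi_{Q'}y_{Q'}^{-p}-y_Q^{-p}\ge w_Q\big(c\,p^2(D_0y)_Q^2-C\,p\,b_Q^2\big).
\]
Multiply by $\sigma(Q)/\sigma(R)$ and sum over $Q\subset R$, one generation at a time. The left side telescopes, and by bounded convergence its sum is
\[
\lim_{l\to\infty}\fint_R|\Ex_l\nu|^{-p}\,d\sigma-y_R^{-p}=1-y_R^{-p}\le0 .
\]
Therefore $\langle(D_0y)^2\rangle_R\le Cp^{-1}\langle b^2\rangle_R$. We now fix $p$ so large that this term can be absorbed in \eqref{bell1.eq}. Since $w_Q\ge1$, the claim follows.
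\end{proof}

This completes the proof of Theorem \ref{main.thm}. \qed

\section{Scalar coefficients and sharpness of the exponents}\label{sharp.sec}

In this section $E$, $T$, $T_Z$ and $J_Z$ refer to $M=I$, and $\NN f=E*(f\one_\Omega)$.

\begin{proof}[Proof of Corollary \ref{scalar.cor}]
By Theorems \ref{main.thm} and \ref{expansion.thm}, (iii) is equivalent to $S_1\in VC$. Write $A_Z=\exp(f_Z)I$ and $e=\nu_Z$. Then
\begin{equation}\label{S1.eq}
S_1(Z)=-J_Z\big(\chi_Z\one_\Omega(\exp(f-f_Z)-1)\,e\big).
\end{equation}
We simplify this in three steps. Replacing $\exp(f-f_Z)-1$ by $f-f_Z$ costs $O(\|V_Z\|_{4,1/8}^2)$, which is in $VC$ by \eqref{remainder.eq}. Removing $\chi_Z$ costs $O(d_Z^{1/2})$. Finally, with $m=(\nu-e)\sigma$,
\[
J_Z(e\one_\Omega)=d_Z\,\nabla^2E*(|e|^2\sigma+e\cdot m)(Z).
\]
By \eqref{identity.eq} with $\lambda=\sigma$ and Lemma \ref{single.lem}, this is $O((Kb^2)_Q^{1/2})$ on $U_Q$, so the constant $f_Z$ can be dropped as well. Thus (iii) is equivalent to $F\in VC$, where
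\[
F(Z)=d_Z\,(\nu_Z\cdot\nabla)\nabla^2\NN f(Z).
\]

Let $\Phi(Z)=d_Z|\nabla^3\NN f(Z)|$. This function is bounded and controls $|F|$. It remains to show that $F\in VC$ implies $\Phi\in VC$.

Fix a large $H$. Let $Z\in U_Q$, $e=\nu_Z$ and $Z_\tau=Z-\tau e$. By Lemma \ref{blowup.lem}, if $Q$ is small in terms of $H$, then $Z_\tau\in\Omega_-$ and $d_{Z_\tau}\approx d_Z+\tau$ for $0\le\tau\le Hd_Z$. Write
\[
\nabla^3\NN f(Z)=\nabla^3\NN f(Z_{Hd_Z})+\int_0^{Hd_Z}\nabla(\partial_e\nabla^2\NN f)(Z_\tau)\,d\tau .
\]
We bound the integrand by the interior estimate for harmonic functions on $B(Z_\tau,d_{Z_\tau}/2)$. For $Y$ in that ball, \eqref{nuZ.eq} gives
\[
d_Y|\partial_e\nabla^2\NN f(Y)|\le|F(Y)|+C|\nu_Y-\nu_Z|\le|F(Y)|+C_H(Kb^2)_Q^{1/2}.
\]
Hence the bounded sequence $u_Q=\sup_{U_Q}\Phi^2$ satisfies
\[
u_Q\le CH^{s-2}(Ku)_Q+C_H\big(K(F^2+b^2)\big)_Q
\]
for small $Q$. For $H$ large, Lemma \ref{K.lem}(b) gives $u\in\CC$.
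\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp.thm}]
Let $e=e_{n+1}$. Let $\Omega\subset\{t>0\}$ be a smooth bounded convex domain that contains $B(0,4)\cap\{t>0\}$.

\emph{Step 1: a single bump.} Let $V^0$ be a smooth symmetric matrix function supported in $B(0,1)$, and put $V(X)=V^0((X-2e)/\tau)$ with $\tau<1/2$. For $Z$ in the lower half space, let $d_Z$ be its distance to $\{t=0\}$, and let $S_m[V](Z)=(-1)^mJ_ZV(T_ZV)^{m-1}e$. By scaling,
\begin{equation}\label{bump.eq}
\lim_{\tau\to0}\tau^{-n-1}S_m[V](-e)=\partial_v\nabla^2E(-3e),\qquad v=(-1)^m\int V^0(TV^0)^{m-1}e .
\end{equation}
The limit is nonzero whenever $v\ne0$. Indeed, $(\partial_v\nabla^2E(X))X=-(n+1)\nabla^2E(X)v$ by homogeneity, and $\nabla^2E(X)$ is invertible.

\emph{Step 2: many bumps.} Let $A^\eps=I+\eps V+O(\eps^2)$ be a smooth family of symmetric matrix functions, equal to $I$ outside $B(2e,\tau)$. Let $H$ and $j_0$ be large. For $j\ge j_0$ and $x\in H^{1-j}\mathbb Z^n$ with $|x|\le1$, put
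\[
\Psi_{j,x}(X)=H^j(X-(x,0)),\qquad\eps_j=j^{-1/q}.
\]
Let $A=A^{\eps_j}\circ\Psi_{j,x}$ on $\Psi_{j,x}^{-1}(B(2e,1/2))$, and $A=I$ elsewhere. The modulus of continuity of $A$ is at most a constant times $\sup_j\eps_j\min(1,H^jt)$, which is $O((\log\frac1t)^{-1/q})$. In particular $A$ satisfies $(C_{q+2})$. So by Theorems \ref{main.thm} and \ref{expansion.thm},
\begin{equation}\label{next.eq}
\text{(iii)}\iff S_1+\dots+S_{N+1}\in VC .
\end{equation}

Let $Z'=\Psi_{j,x}(Z)$ be close to $-e$, and use $\Psi_{j,x}$ as coordinates. Then $\nu_Z=e$. Inside $B(0,H/2)$, all the other bumps lie in $\{t<3/H\}$. The bumps that meet $B(0,\rho)$, $\rho\ge1$, have amplitude $O(\eps_j(1+\log\rho))$. So in each fixed norm $\|\cdot\|_{p,\gamma}$, the other bumps contribute $\eps_j\,o(1)$. Here $o(1)$ denotes a quantity that is small when $H$ and $j_0$ are large, uniformly in $j$ and $x$. The ball that defines $A_Z$ misses the main bump, so $A_Z=I+\eps_j\,o(1)$. Therefore $V_Z=\eps_j(V+o(1))$ in these norms. By \eqref{multi.eq} and the continuous dependence of $T$ on $M$,
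\begin{equation}\label{many.eq}
S_m(Z)=\eps_j^m\big(S_m[V](Z')+o(1)\big).
\end{equation}

Suppose now that a function $F$ is bounded below in norm by a fixed multiple of $\eps_j^{N+1}$ whenever $Z'$ lies in a fixed small ball about $-e$. Then generation $j$ contributes at least a fixed multiple of $\eps_j^q=1/j$ to $\int|F|^2\,dZ/d_Z$. Hence $F\notin VC$.

\emph{Step 3: the first example.} Choose $g,\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\phi\nabla_xg\not\equiv0$. Let $P=I-e\otimes e$ and
\[
V^0=-\nabla g\otimes e-e\otimes\nabla g+(\partial_tg)\,e\otimes e+\lambda\phi P .
\]
Then $V^0e=-\nabla g$. Since $T$ is the orthogonal projection of $L^2$ onto gradients,
\[
e\cdot\int V^0(TV^0)^Ne=\big\langle\nabla g,(TV^0T)^{N-1}\nabla g\big\rangle_{L^2}.
\]
This is a polynomial in $\lambda$. The coefficient of $\lambda^{N-1}$ is positive, because $T\phi PT$ is positive semidefinite and does not annihilate $\nabla g$. Fix a $\lambda$ that is not a root. By Step 1 we can then fix $\tau$ with $S_{N+1}[V](-e)\ne0$.

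Replace $g$ by $\tau g((\cdot-2e)/\tau)$ and $\phi$ by $\phi((\cdot-2e)/\tau)$. With $y=e+\eps\nabla g$, define
\[
A^\eps=I-\eps\,\frac{\nabla g\otimes y+y\otimes\nabla g}{|y|^2}+\eps\,\frac{(\nabla g\cdot y)\,y\otimes y}{|y|^4}+\eps\lambda\phi\Big(I-\frac{y\otimes y}{|y|^2}\Big).
\]
This family has the form required in Step 2, and $A^\eps y=e$. By \eqref{many.eq}, $S_{N+1}\notin VC$. In view of \eqref{next.eq}, it remains to check (iii).

The function $U=t+\sum_{j,x}\eps_jH^{-j}g\circ\Psi_{j,x}$ is comparable to $t$ and satisfies $A\nabla U=e$. So it is a positive solution, it vanishes on $\Delta(0,4)$, and $\dv(\one_\Omega A\nabla U)=\sigma$ in $B(0,4)$. The quotient $G/U$ has positive H\"older continuous boundary values $k_0$ on $\Delta(0,3)$. Thus for $x_0\in\Delta(0,3)$ we have $G-k_0(x_0)U=O(r^{1+\gamma})$ in $\Omega\cap B(x_0,r)$, for some $\gamma>0$. Caccioppoli's inequality and \eqref{riesz.eq} give
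\[
\int\varphi\Big(\frac{\cdot-x_0}r\Big)\,d\big(\omega-k_0(x_0)\sigma\big)=O(r^{n+\gamma})
\]
for each test function $\varphi$. Hence $\omega=k_0\sigma$ on $\Delta(0,3)$. Near the rest of $\Gamma$ we have $A=I$, so $k$ is smooth and positive there. Therefore $\log k$ is continuous, and (iii) holds.

\emph{Step 4: the second example.} Here $N=1$ and $q=4$. Let $\phi^0\ne0$ be the Laplacian of a radial function in $C_c^\infty(B(0,1))$. Put $\phi=\phi^0((\cdot-2e)/\tau)$ and $A^\eps=\exp(\eps\phi)I$. Step 2 produces $A=\exp(f)I$, where $f$ is a sum of Laplacians of test functions supported in $\Omega$. So $\NN f=0$ in $\Omega_-$, and $J_Z(fe)=0$.

For the points $Z$ of Step 2 we have $J_Z(e\one_\Omega)=O(d_Z)$, since $\Gamma$ is flat near $Z$. Expanding the exponential in \eqref{S1.eq} and using \eqref{many.eq}, we get
\[
(S_1+S_2)(Z)=\eps_j^2\Big(J_{Z'}\big(\phi\,T_{Z'}(\phi e)-\tfrac12\phi^2e\big)+o(1)\Big).
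\]
As $\tau\to0$, the main term behaves as in \eqref{bump.eq}, with
\[
v=\int\big(\phi^0\,T(\phi^0e)-\tfrac12(\phi^0)^2e\big)=\Big(\frac1{n+1}-\frac12\Big)\|\phi^0\|_{L^2}^2\,e .
\]
Here we used Plancherel's theorem and the fact that $\phi^0$ is radial. Since $n\ge2$, we have $v\ne0$. So $S_1+S_2\notin VC$ for small $\tau$ and large $H$ and $j_0$, and (iii) fails by \eqref{next.eq}.
\end{proof}

\appendix
\section{Proofs of the dyadic lemmas}\label{dyadic.app}

\begin{proof}[Proof of Lemma \ref{K.lem}]
Fix $Q$. The cubes $P$ with $\rho(P,Q)\approx2^i\ell(Q)$ and $\ell(P)\approx2^{-j}\rho(P,Q)$ have $h(P,Q)\approx2^{i+j}$ and total measure $\lesssim(2^i\ell(Q))^n$. Hence, for $\gamma>0$ and $r\ge\ell(Q)$,
\begin{equation}\label{schur.eq}
\sum_{P:\ \rho(P,Q)\ge r}h(P,Q)^{-\gamma}\frac{\sigma(P)}{\rho(P,Q)^n}\lesssim_\gamma\Big(\frac{\ell(Q)}r\Big)^\gamma .
\end{equation}
So $K$ is bounded on $\ell^\infty$. If $u$ is finitely supported, then $(Ku)_Q=O(\ell(Q)^s)$. This proves (a).

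Next we prove \eqref{Kloc.eq}. For the terms with $P\subset R$, use $w_Q\le h(P,Q)^{s/2}w_P$ and sum first in $Q$, by \eqref{schur.eq} with $\gamma=s/2$. The other terms have $\rho(P,Q)\ge\min(\ell(R),\dist(Q,\Gamma\setminus R))$. Consider the cubes $Q\subset R$ with $\ell(Q)=2^{-j}\ell(R)$. Those within $2^{-j/2}\ell(R)$ of $\Gamma\setminus R$ have total measure $\lesssim2^{-j\eta/2}\sigma(R)$, by \eqref{thin.eq}. For the rest, \eqref{schur.eq} gains a factor $2^{-js/2}$. Summing in $j$ gives \eqref{Kloc.eq}.

With $w=1$, \eqref{Kloc.eq} shows that $K$ is bounded for the Carleson norm $\sup_R\langle u\rangle_R$, which dominates $\sup u$. The class $\CC$ is the closure of the finitely supported nonnegative sequences in this norm, so $K\CC\subset\CC$. For the second part of (b), change $f$ on finitely many cubes so that $u\le\eps_0Ku+f$ everywhere. Since $u$ is bounded, iteration gives $u\le\sum_{m\ge0}(\eps_0K)^mf$. For small $\eps_0$ this series converges in the Carleson norm.

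It remains to prove \eqref{Dloc.eq}. Let $Q^i$ be the $i$th ancestor of $Q$, and call $Q$ \emph{$i$-peripheral} if it has a neighbor not contained in $Q^i$. By \eqref{thin.eq}, the $i$-peripheral cubes with $Q^i=P$ have total measure $\lesssim2^{-i\eta}\sigma(P)$. Taking $P=R$, we see that the cubes $Q\subset R$ with a neighbor outside $R$ are accounted for by the last term of \eqref{Dloc.eq}.

Now let $Q,Q'\subset R$, with $Q'$ a neighbor of $Q$. If $Q'$ is smaller than $Q$, replace it by its parent, at the cost of $D_0v$ at that parent. If $\ell(Q')=\ell(Q)$, telescope up to the common ancestor and use the Cauchy--Schwarz inequality:
\[
|v_Q-v_{Q'}|^2\lesssim\sum_{i\ge1:\ Q^{i-1}\ne(Q')^{i-1}}i^2\big((D_0v)^2_{Q^i}+(D_0v)^2_{(Q')^i}\big).
\]
In each term both $Q$ and $Q'$ are $(i-1)$-peripheral. Also $w_Q\lesssim2^{is/2}w_P$ for $P=Q^i$ and for $P=(Q')^i$. Each cube has a bounded number of neighbors, and $\sum_ii^22^{is/2-i\eta}<\infty$. So \eqref{Dloc.eq} follows.
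\end{proof}

\begin{proof}[Proof of Lemma \ref{vmo.lem}]
A surface ball is covered by the neighbors of a cube of comparable size. So $f\in VMO$ if and only if both $\fint_R|f-f_R|\,d\sigma$ and $(Df)_R$ tend to $0$. By orthogonality, $\sum_{Q\subset R}(D_0\nu)_Q^2\sigma(Q)\approx\int_R|\nu-\nu_R|^2\,d\sigma$. Together with \eqref{Dloc.eq}, this proves (a).

For (b), let $Q$ be small, and let $Q'$ range over its children. Put $\pi_{Q'}=\sigma(Q')/\sigma(Q)$ and $t_{Q'}=\theta_{Q'}/\theta_Q\approx1$. Since $\sum\pi_{Q'}t_{Q'}=1$,
\[
\kappa_Q:=-\sum\pi_{Q'}\log t_{Q'}=\sum\pi_{Q'}(t_{Q'}-1-\log t_{Q'})\approx(D_0\log\theta)_Q^2 .
\]
On a small cube $R$ we can write
\begin{equation}\label{doob.eq}
\log\frac{\Ex_l\omega}{\theta_R}=Y_l-\sum_{Q\subset R,\ \ell(Q)>2^{-l}}\kappa_Q\one_Q ,
\end{equation}
where $(Y_l)$ is a martingale with mean zero whose increment on $Q$ is $O(a_Q)$.

Suppose that $a^2\in\CC$. As $\ell(R)\to0$, the dyadic $BMO$ norm of $Y_l$ and the mean of the last sum tend to $0$, uniformly in $l$. By the John--Nirenberg inequality, $\Ex_l\omega\le\theta_R\exp Y_l$ is bounded in $L^2(R)$ for small $R$. Since $(\Ex_l\omega)\sigma\to\omega$ weakly, $\omega=k\sigma$ with $k\in L^2$, and $\Ex_l\omega\to k$ almost everywhere. By \eqref{doob.eq} and Fatou's lemma, $\fint_R|\log k-\log\theta_R|\,d\sigma\to0$. As $a_R\to0$, we conclude that $\log k\in VMO$.

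Conversely, assume (iii). The John--Nirenberg inequality gives $\log\theta_R-\fint_R\log k\,d\sigma\to0$, so $a_R\to0$. Integrating \eqref{doob.eq} and using Jensen's inequality,
\[
\sum_{Q\subset R}\kappa_Q\sigma(Q)\le\int_R\log(\theta_R/k)\,d\sigma=o(\sigma(R)).
\]
Now \eqref{Dloc.eq} gives $a^2\in\CC$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{norm.lem}]
Given $\rho\ge\ell(Q)$, let $l_1\ge l_0$ be the least index with $2^{-l_1}\le\rho$.

(a) Let $l\ge l_1$ and $H=\rho^2/(2^{-l}\ell(Q))$, and let $Q_1\in\DD_{l_1}$ be the ancestor of $Q$. Every cube of $\DD_{l_1}$ that meets $\Delta(x_Q,\rho)$ is a neighbor of $Q_1$. So on this surface ball
\[
|\Ex_l\lambda-\lambda_Q|\le2\sum_{Q\subset P\subset Q_1}(D\lambda)_P+\sum_{i=l_1}^{l-1}\sum_{P\in\DD_i}(D\lambda)_P\one_P .
\]
The cubes that contribute have $\rho(P,Q)\lesssim\rho$ and $h(P,Q)\lesssim H$. Each ancestor $P$, and each generation $i$, therefore contributes at most $C\rho^{n/2}H^{3s/4}(Ku^2)_Q^{1/2}$ to the $L^2$ norm. There are $O(1+\log H)$ such contributions, which proves (a).

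(b) Since $\Ex_l\varphi\to\varphi$ uniformly,
\begin{equation}\label{expand.eq}
\int\varphi\,d\lambda=\int\varphi\,\Ex_{l_1}\lambda\,d\sigma+\sum_{l\ge l_1}\int(\varphi-\Ex_l\varphi)\,\Ex_{l+1}\lambda\,d\sigma ,
\end{equation}
and the integrands are supported in $\Delta(x_Q,C\rho)$. The upper Ahlfors bound implies $\int|\psi|\,d\sigma\lesssim\|\nabla\psi\|_{L^1}$ for compactly supported Lipschitz $\psi$ \cite[Section 1.4]{Maz}. Applying this to squares and using Poincar\'e's inequality, we get
\[
\inf_{c\in\mathbb R}\int_{\Delta(x,r)}|\varphi-c|^2\,d\sigma\lesssim r\int_{B(x,2r)}|\nabla\varphi|^2,\qquad\|\varphi\|_{L^2(\sigma)}\lesssim\rho^{1/2}\|\nabla\varphi\|_2 .
\]
The first inequality gives $\|\varphi-\Ex_l\varphi\|_{L^2(\sigma)}\lesssim2^{-l/2}\|\nabla\varphi\|_2$. So the $l$th term of the series in \eqref{expand.eq} is at most
\[
C[\lambda]_Q(2^l\rho)^{s-1/2}(\rho/\ell(Q))^s\rho^{(n+1)/2}\|\nabla\varphi\|_2 .
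\]
The first term obeys the same bound with $(2^{l_1}\rho)^s\le(\rho/\ell(Q))^s$ in place of $(2^l\rho)^{s-1/2}$. Since $2s\le1/5$, this proves (b).

(c) Suppose that the averages tend to $0$. Then, for a fixed test function, each term of \eqref{expand.eq} tends to $0$. The terms are dominated by a geometric series, so $\lambda_j\to0$.

Conversely, let $\lambda_j\to0$ and let $h(P_j,Q_j)\le H$. For $0<\tau<1$, choose smooth functions $0\le\varphi_j\le1$ that equal $1$ on $P_j$, are supported within $\tau\ell(P_j)$ of $P_j$, and satisfy $|\nabla^i\varphi_j|\lesssim_{i,H}\tau^{-i}$. They form a precompact family of test functions, so $\int\varphi_j\,d\lambda_j\to0$. Formula \eqref{expand.eq} also holds for $\psi_j=\varphi_j-\one_{P_j}$, if we start at the generation of $P_j$. By \eqref{thin.eq} and the gradient bound,
\[
\|\psi_j\|_{L^2(\sigma_j)}\lesssim_H\tau^{\eta/2},\qquad\|\psi_j-\Ex_l\psi_j\|_{L^2(\sigma_j)}\lesssim_H\min(\tau^{\eta/2},2^{-l}/\tau).
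\]
The $L^2$ norm of $\Ex_{l+1}\lambda_j$ on the relevant ball is $O(2^{ls})$. Splitting the sum at $2^l=\tau^{-2}$, we get $\int\psi_j\,d\lambda_j=O(\tau^{\eta/4})$, uniformly in $j$. Letting $j\to\infty$ and then $\tau\to0$ gives $\lambda_j(P_j)\to0$.
\end{proof}

\end{document}
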